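\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{{\mathbb C}P^1}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{{\bf B}}
\newcommand{\pb}{{\bf p}}
\newcommand{\qb}{{\bf q}}
\newcommand{\sv}{{\bf s}}
\newcommand{\bk}{{\bf k}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\Thpq}{\Theta\left[^{\pb}_{\qb}\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ind}{Ind}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\diamond$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Solution of matrix Riemann-Hilbert problems\\ with virtually solvable monodromy}
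\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We solve in closed form the matrix Riemann-Hilbert problem on $\CP$ for every virtually solvable monodromy group, that is, in all cases where the solution is Liouvillian. The positions of the singular points, the exponents and the connection matrices are arbitrary. For quasi-permutation monodromy this removes the exceptional divisor from Korotkin's theorem. The solution is then a ratio of two multiple residues of theta-functions of the associated covering. The denominator vanishes exactly when no solution with the given exponents exists, and it is non-zero for some exponents with real parts in $(-1,1)$; this interval is optimal. The remaining groups, among them all finite groups, are reduced to this case by Brauer's induction theorem and finitely many Cauchy integrals. In all cases we compute the isomonodromic tau-function.

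\medskip
\noindent{\it subjclass:} Primary 35Q15; Secondary 34M50, 34M56, 14H42.

\section{Introduction}

The matrix Riemann-Hilbert (RH) problem asks for a linear differential system on $\CP$ with prescribed regular singular points and prescribed monodromy. Its solutions produce solutions of the Schlesinger system, and the associated tau-function \cite{JMU} vanishes where the problem with the given exponents has no solution \cite{Mal}. A system with regular singularities always exists. A Fuchsian one exists if some monodromy matrix is diagonalizable (Plemelj) or if the representation is irreducible (Bolibruch, Kostov), but not in general (Bolibruch); see \cite{AB}. These theorems give no formula for the solution. By Picard-Vessiot theory, the solution is Liouvillian (built from algebraic functions by exponentials and quadratures) if and only if the monodromy group is {\it virtually solvable}, i.e.\ has a solvable subgroup of finite index \cite{Kh,GV}. This is therefore the natural range for explicit formulas.

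Off-diagonal $2\times2$ monodromies were treated by theta-functions in \cite{KitKor,DIKZ}. Korotkin \cite{Kor} extended this to quasi-permutation matrices of any size, using a modified Szeg\"o kernel on the associated branched covering. His theorem has three restrictions. First, a theta-function $\Thpq(\Omega)$ must not vanish. The excluded set contains whole isomonodromic families, for instance those with $\Omega=0$ and an odd half-integer characteristic. Second, the exponents at a ramification point of index $\bk$ must form an arithmetic progression with difference $1/\bk$. Third, the group must consist of quasi-permutation matrices. Later work completed the computation of the tau-function \cite{KokKor,GM} and studied special coverings \cite{EG}; the three restrictions remain in the survey \cite{Kor18}. Boundary problems with matrices of permutation type and their partial indices had been studied earlier in \cite{ZP,Kru}, and triangular problems in \cite{Che}. The determinant formulas for Schlesinger transformations \cite{JM,BC} change the exponents, but they need a known solution to start from.

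In this paper we remove all three restrictions.
\begin{enumerate}
\item For quasi-permutation monodromy with arbitrary exponents and connection matrices we construct a finite linear combination $\Delta$ of derivatives of the theta-function. The problem is solvable if and only if $\Delta\neq0$, and then the solution is given by one formula, valid on the theta-divisor as well as off it (Theorem \ref{thqp}).
\item For any virtually solvable monodromy and any positions of the singular points, the problem is solvable for some exponents with $|\re t|<1$ (Theorem \ref{thbound}). This leaves finitely many candidates, so the formulas give a solution for all monodromy data without exception. It is Fuchsian if the monodromy matrices are diagonalizable.
\item The solvability criterion and the formula extend to all virtually solvable groups (Theorems \ref{thirr} and \ref{thgen}). For irreducible groups, and for all finite groups, theta-functions alone suffice.
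\item The tau-function is computed in all these cases, up to a factor independent of the singular points (Theorems \ref{thtau} and \ref{thtaugen}).
\end{enumerate}
We also show that the constant $1$ cannot be lowered, that some irreducible quasi-permutation problems are not solved by the formula of \cite{Kor} for any choice of its parameters, and that diagonalizability is needed for the existence of a Fuchsian solution. In the non-diagonalizable case our criterion decides each choice of local data, but we do not give a finite test for the existence of some Fuchsian solution.

The tools are classical. The theta-functional expressions of Section \ref{secRS} are those of Fay's identity \cite{Fay} and of chiral bosonization \cite{VV}; the idea that suitable derivatives take the place of the theta-function on the theta-divisor comes from the KP theory, see \cite{Nak}. The choice of exponents is a variant of Plemelj's argument. Induction of representations is used as in Brauer's work on Artin $L$-functions \cite{Br}, and Cauchy integrals as in \cite{Che}.

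The paper is organized as follows. Section \ref{secRH} states the problem, reduces it to a determinant and proves the bound on the exponents. Section \ref{secRS} contains what we need about Riemann surfaces. Quasi-permutation problems are solved in Section \ref{secqp} and general ones in Section \ref{secgen}. Section \ref{sectau} deals with the tau-function, and Section \ref{secex} with the examples showing sharpness.

\section{Riemann-Hilbert problem and virtually solvable groups}\label{secRH}

\subsection{Monodromy data and tau-function}

Let $\la_1,\dots,\la_M\in\C$ be distinct points, joined to a common point by otherwise disjoint smooth cuts. Let $D\subset\CP$ be the complement of the cuts and let $\la_0\in D$ be finite. Consider an $N\times N$ monodromy representation $\M$ of $\Gamma=\pi_1(\CP\setminus\{\la_1,\dots,\la_M\})$, given by matrices $\M_m$ with $\M_M\cdots\M_1=I$. A row or a matrix holomorphic in $D$ {\it has monodromy} $\M$ if it continues analytically across the cuts, and an anticlockwise turn about $\la_m$ multiplies it on the right by $\M_m$. Near $\la_m$ we write $z=\la-\la_m$ and fix a branch of $\ln z$.

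\begin{definition}
Local data for $\M$ consist of diagonal matrices $T_m={\rm diag}(t_m^{(1)},\dots,t_m^{(N)})$, nilpotent matrices $L_m$ commuting with $e^{2\pi iT_m}$, and invertible matrices $C_m$, such that
$\M_m=C_m^{-1}e^{2\pi iT_m}e^{2\pi iL_m}C_m$. The numbers $t_m^{(i)}$ are called the exponents, and we put
$$\Phi_m(z)=z^{T_m}z^{L_m}C_m\;.$$
\end{definition}
Local data exist by the Jordan decomposition, and each exponent may be shifted by any integer. One has $L_m=0$ exactly when $\M_m$ is diagonalizable. The RH problem is the following.

\medskip
{\it Find an invertible matrix $\Psi$ with monodromy $\M$ such that $\Psi(\la_0)=I$ and each $G_m=\Psi\Phi_m^{-1}$ is holomorphic and invertible at $\la_m$.}
\medskip

A solution is unique by Liouville's theorem. It can exist only if
\begin{equation}\label{fuchs}
\sum_{m=1}^M\tr T_m=0\;,
\end{equation}
which we assume whenever we speak of the RH problem. The system $\Psi'=A\Psi$ is Fuchsian if and only if all $z^{T_m}L_mz^{-T_m}$ are holomorphic, in particular if all $L_m=0$. By Levelt's theorem \cite{AB}, every Fuchsian system arises from such local data.

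In an isomonodromic deformation the points $\la_m$ move while $\M$ and the local data stay fixed. We write $\p_m=\p/\p\la_m$. The tau-function is defined, up to a constant factor, by
\begin{equation}\label{taudef}
\p_m\ln\tau=H_m:=\frac12\res_{\la=\la_m}\tr(\Psi'\Psi^{-1})^2\;.
\end{equation}

\subsection{Vector bundles and a determinant formula}

Local data, with or without (\ref{fuchs}), define a vector bundle $\E$ on $\CP$. Its sections are the rows $f$ with monodromy $\M$ for which $f\Phi_m^{-1}$ is holomorphic at each $\la_m$. Taking determinants gives $\deg\E=-\sum\tr T_m$. Let $V(\E)$ be the space of global sections vanishing at $\infty$. The Riemann-Roch theorem and Serre duality give
\begin{equation}\label{RR}
\dim V(\E)-\dim V(\E^*)=\deg\E\;.
\end{equation}
The rows of a solution $\Psi$ are a global frame of $\E$. Hence, by the Birkhoff-Grothendieck theorem, {\it the RH problem is solvable if and only if $V(\E)=0$.}

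\begin{definition}
Let $\deg\E=0$. An envelope of $\E$ is a bundle $\E^+\supset\E$, defined by some local data for $\M$, such that $\dim V(\E^+)=\deg\E^+$.
\end{definition}
Put $n=\deg\E^+$. Then $\E$ is cut out in $\E^+$ by $n$ linear conditions $\ell_a(f)=0$. Each $\ell_a$ is a linear combination of Laurent coefficients of the rows $f\Phi_m^{-1}$, with coefficients which we take independent of the points $\la_m$.

Our standard choice is the following. Let $\kappa\geq1$ be an integer with $\re t_m^{(i)}\geq-\kappa$ for all $m,i$. Subtracting the integer part $\lfloor\re t_m^{(i)}+\kappa\rfloor$ from each exponent gives a bundle $\E_\kappa\supset\E$ whose exponents have real parts in $[-\kappa,1-\kappa)$. Its sections are the rows which are $O(|z|^{-\kappa}|\ln z|^N)$ at each $\la_m$, so $\E_\kappa$ depends only on $\M$ and $\kappa$. The functionals $\ell_a$ are
\begin{equation}\label{ell}
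\ell_{m,i,d}(f)=\res_{z=0}\,z^{d-1}(f\Phi_m^{-1})_i\;,\qquad 1\leq d\leq\lfloor\re t_m^{(i)}+\kappa\rfloor\;.
\end{equation}

\begin{lemma}\label{lemdet}
Let $\E^+$ be an envelope of $\E$, let $f_1,\dots,f_n$ be a basis of $V(\E^+)$, and put $\Delta=\det(\ell_a(f_b))$. Let $u_k$ be a meromorphic section of $\E^+$, vanishing at $\infty$, whose only pole is a simple pole at $\la_0$ with residue the $k$th unit row $e_k$. The RH problem is solvable if and only if $\Delta\neq0$. In that case the $k$th row of $\Psi$ is
\begin{equation}\label{border}
\frac{\la-\la_0}{\Delta}\,\det\begin{pmatrix}u_k(\la)&f_1(\la)&\cdots&f_n(\la)\\ \ell_1(u_k)&\ell_1(f_1)&\cdots&\ell_1(f_n)\\ \vdots&\vdots&&\vdots\\ \ell_n(u_k)&\ell_n(f_1)&\cdots&\ell_n(f_n)\end{pmatrix}\;.
\end{equation}
\end{lemma}
\begin{proof}
The space $V(\E)$ is the common kernel of the $\ell_a$ on $V(\E^+)$, which gives the criterion. The determinant in (\ref{border}) is annihilated by every $\ell_a$. Divided by $\Delta$, it is therefore a section of $\E$, vanishing at $\infty$, with a single simple pole of residue $e_k$ at $\la_0$. The $k$th row of $\Psi/(\la-\la_0)$ has the same properties, and the difference lies in $V(\E)=0$.
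\end{proof}

\subsection{Virtually solvable representations}

Let $\M$ be virtually solvable. The identity component of the Zariski closure of its image is solvable. By the Lie-Kolchin theorem, some normal subgroup $\Gamma^\circ\subset\Gamma$ of finite index therefore acts by upper triangular matrices in a suitable basis.

\begin{lemma}\label{lemvan}
Let $\M$ be virtually solvable. If all exponents satisfy $\re t\geq0$, then $V(\E)=0$. If all satisfy $\re t\leq0$, then $\dim V(\E)=\deg\E$. In particular, $\E_\kappa$ is an envelope.
\end{lemma}
\begin{proof}
Suppose that $\re t\geq0$ and $0\neq f\in V(\E)$. Let $X$ be the compact covering of $\CP$ defined by $\Gamma^\circ$. In the triangular basis, the first non-zero component $F$ of $f$ is a multi-valued function on $X$ with constant multipliers. It grows at most logarithmically at the points over $\la_m$ and vanishes at the points over $\infty$. Thus $dF/F$ is a meromorphic differential on $X$ whose residues have non-negative real parts, and the residues over $\infty$ are positive. This contradicts the residue theorem.

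If $\re t\leq0$, the sections of $\E^*$ are columns $\Phi_m^{-1}\cdot(\mbox{holomorphic})$ near $\la_m$, and so grow at most logarithmically. The same argument for the contragredient representation gives $V(\E^*)=0$, and we apply (\ref{RR}).
\end{proof}

\begin{theorem}\label{thbound}
Let $\M$ be virtually solvable, and let the points $\la_m$ and the matrices $L_m$, $C_m$ of some local data be given. Then the exponents can be chosen so that
\begin{equation}\label{bound}
|\re t_m^{(i)}|<1\qquad\mbox{for all }m,i
\end{equation}
and the RH problem is solvable.
\end{theorem}
\begin{proof}
Let $\E^-$ and $\E^+$ be the bundles whose exponents have real parts in $[0,1)$ and in $(-1,0]$ respectively. Let $S$ be the set of pairs $(m,i)$ for which the two exponents differ; they then differ by $1$. For a section $f$ of $\E^+$ let $\ell_{m,i}(f)$ be the value at $\la_m$ of the $i$th component of $f(\Phi_m^+)^{-1}$. The bundle $\E^-$ is cut out in $\E^+$ by the $\ell_{m,i}$ with $(m,i)\in S$.

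By Lemma \ref{lemvan}, $V(\E^-)=0$ and $V(\E^+)$ has dimension $n=\deg\E^+$. So these functionals span the dual space of $V(\E^+)$. Choose $n$ of them forming a basis, and raise the corresponding exponents of $\E^+$ by $1$. The resulting bundle $\E$ has degree $0$, satisfies (\ref{bound}), and has $V(\E)=0$.
\end{proof}

At most $2^{MN}$ choices of exponents satisfy (\ref{bound}). For each of them, $\Psi$ and $\Psi^{-1}$ have integrable singularities on the cuts.

Recall that a {\it quasi-permutation} matrix has exactly one non-zero entry in each row and each column. A group of such matrices has a diagonal subgroup of finite index. So it is virtually solvable and its elements are diagonalizable.

\begin{lemma}\label{lembr}
For every irreducible virtually solvable $\M$ there are quasi-permutation representations $\M'$ (possibly zero) and $\M''$ of $\Gamma$ with $\M\oplus\M'\cong\M''$. In particular, all $\M_m$ are diagonalizable.
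\end{lemma}
\begin{proof}
The group $\Gamma^\circ$ has a common eigenvector, and $\Gamma$ permutes its weight spaces. By irreducibility $\M=\Ind_{\Gamma_1}^\Gamma\rho$, where $\Gamma_1\supset\Gamma^\circ$ is the stabilizer of one weight space and $\rho$ is its action on that space. As $\Gamma^\circ$ acts there by scalars, $\rho$ has finite projective image. The group $\Gamma_1$ is free, so it has a character $\chi$ with $\chi^{\dim\rho}=\det\rho$. Then $\chi^{-1}\rho$ has determinant $1$ and finite projective image, hence finite image.

By Brauer's theorem \cite{Br}, a representation of a finite group is an integer linear combination of representations induced from one-dimensional characters of subgroups. Apply this to $\chi^{-1}\rho$, move the negative terms to the other side, multiply by $\chi$ and induce to $\Gamma$. A representation induced from a character of a subgroup of finite index is a quasi-permutation representation.
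\end{proof}

\section{Riemann surfaces. A variational formula}\label{secRS}

\subsection{Coverings and theta-functions}

The permutations underlying a quasi-permutation representation $\M$ define a compact $N$-sheeted covering $X$ of $\CP$, unramified over $\infty$. We denote the projection by $\la(P)$ and the point over $\la\in D$ on the $j$th sheet by $\la^{(j)}$. In this section $X$ is connected, of genus $g$. Let $Q_a$ be all the points over $\la_1,\dots,\la_M$, with ramification indices $\bk_a\geq1$ and local parameters $x_a=z^{1/\bk_a}$.

The non-zero entries of the $\M_m$ are the transition constants of a flat line bundle on $X^\circ=X\setminus\{Q_a\}$; let $\chi$ be its character. Fix lifts of the sheets to the universal covering of $X^\circ$. After a constant diagonal conjugation of $\M$, which we assume done, the rows with monodromy $\M$ are exactly the rows
$$f(\la)=\big(F(\la^{(1)}),\dots,F(\la^{(N)})\big)\;,$$
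where $F$ is a multi-valued function on $X^\circ$ with multipliers $\chi$. We identify $f$ with $F$.

Choose canonical cycles $a_\alpha,b_\alpha$ bounding a fundamental polygon with the $Q_a$ in its interior. Let $w_\alpha$ be the normalized holomorphic differentials, $\B$ the matrix of $b$-periods and $U$ the Abel map. We use the theta-function
\begin{equation}\label{theta}
\Theta(\zeta)=\Thpq(\zeta)=\sum_{\sv\in\pb+\Z^g}\exp\{\pi i\,\sv\cdot\B\sv+2\pi i\,\sv\cdot(\zeta+\qb)\}\;,\qquad\pb,\qb\in\C^g\;,
\end{equation}
with $\Theta=1$ if $g=0$, and the prime-form $E(P,Q)=-E(Q,P)$ \cite{Fay}. Along $a_\alpha$ and $b_\alpha$ the function $\Theta(\zeta)$ is multiplied by $e^{2\pi ip_\alpha}$ and $e^{-2\pi iq_\alpha-\pi i\B_{\alpha\alpha}-2\pi i\zeta_\alpha}$. Up to sign, $E(P,Q)$ is multiplied by $1$ and $e^{-\pi i\B_{\alpha\alpha}-2\pi i(U_\alpha(P)-U_\alpha(Q))}$.

We regard $E$ as a scalar function, evaluating it in the parameter $x_a$ at the points $Q_a$ and in the parameter $\la$ elsewhere. As a function of $P$ it then contains the factor $(d\la/dx_a)^{1/2}$ near $Q_a$, and has simple poles over $\infty$. For nearby points on one sheet with projections $\la\pm\epsilon/2$,
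\begin{equation}\label{Ediag}
\frac1{E(P,Q)}=\frac1\epsilon+\frac\epsilon2\,\frac{B_{\rm reg}}{(d\la)^2}+O(\epsilon^3)\;,\qquad
B_{\rm reg}=\Big(d_Pd_Q\ln E-\frac{d\la(P)\,d\la(Q)}{(\la(P)-\la(Q))^2}\Big)\Big|_{P=Q}\;.
\end{equation}

\subsection{Two antisymmetric functions}

Choose numbers $\nu_a$ such that $e^{2\pi i\nu_a}$ is the multiplier of $\chi$ around $Q_a$. Let $\E^+$ be the bundle whose sections have the form $F=x_a^{\nu_a}\cdot(\mbox{holomorphic})$ at each $Q_a$. Its exponents are $(\nu_a+j)/\bk_a$, $0\leq j<\bk_a$. Put
$$c_a=\nu_a+\frac{\bk_a-1}2\;,\qquad n=-\sum_ac_a=\deg\E^+\;,$$
and assume $n\geq0$. Fixing branches of the powers, put
$$\Omega=\sum_ac_aU(Q_a)\;,\qquad\sigma(P)=\prod_aE(P,Q_a)^{c_a}\;,\qquad\sigma_0=\prod_{a<b}E(Q_a,Q_b)^{c_ac_b}\;,$$
and define
\begin{equation}\label{Z}
Z(P_1,\dots,P_n)=\sigma_0\,\Theta\Big(\Omega+\sum_iU(P_i)\Big)\prod_{i<j}E(P_i,P_j)\prod_i\sigma(P_i)\;,
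\end{equation}
\begin{equation}\label{ZQ}
\begin{split}
Z(P,P_1,\dots,P_n|Q)={}&\sigma_0\,\Theta\Big(\Omega+U(P)-U(Q)+\sum_iU(P_i)\Big)\frac{\sigma(P)}{\sigma(Q)E(P,Q)}\\
&\times\prod_{i<j}E(P_i,P_j)\prod_i\sigma(P_i)\frac{E(P,P_i)}{E(Q,P_i)}\;.
\end{split}
\end{equation}

\begin{lemma}\label{lemZ}
There are $\pb,\qb$, constant under isomonodromic deformations, with the following properties. The function (\ref{Z}) is antisymmetric and belongs to $V(\E^+)$ in each variable. The function (\ref{ZQ}) is antisymmetric in $P,P_1,\dots,P_n$. In each of these variables it is a section of $\E^+$, vanishing over $\infty$, with at most a simple pole at $Q$, and its residue at $P=Q$ (in the parameter $\la$) is (\ref{Z}). If $n\geq g$, then $Z\not\equiv0$.
\end{lemma}
\begin{proof}
Antisymmetry and the residue follow from $E(P,Q)=-E(Q,P)$ and (\ref{Ediag}). In each variable the powers of the prime-forms add up to $-1$. Hence the functions vanish over $\infty$, and near $Q_a$ they equal $x_a^{c_a}(d\la/dx_a)^{-1/2}$, a constant multiple of $x_a^{\nu_a}$, times a holomorphic function.

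For the same reason, the parts of the automorphy factors involving $\B$ and $U$ cancel. What remains along $a_\alpha$ and $b_\alpha$ is $e^{2\pi ip_\alpha}$ and $e^{-2\pi iq_\alpha}$, times a sign and integer powers of the $e^{2\pi ic_a}$. These extra factors take values in a countable set, so by continuity they do not depend on any of the points. They are the same for (\ref{Z}) and (\ref{ZQ}), since the ratio of the two functions is single-valued in $P_1$. The cycles $a_\alpha,b_\alpha$ and the loops around the $Q_a$ generate $H_1(X^\circ)$. So we obtain the multipliers $\chi$ by solving for $\pb$ and $\qb$.

If $n\geq g$, the argument of $\Theta$ in (\ref{Z}) covers the whole Jacobian by Jacobi inversion, so $Z\not\equiv0$.
\end{proof}

\subsection{Variation with respect to a branch point}

Let $Y_a$ be the points $Q_a$ together with finitely many other points of the polygon whose projections are kept fixed. Give them constant weights $c_a$, now with $\sum c_a=0$. For a constant $\sv\in\C^g$ put $\Omega=\sum c_aU(Y_a)$ and
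\begin{equation}\label{phiS}
\begin{gathered}
\varphi_\sv(P)=2\pi i\,\sv\cdot U(P)+\sum_ac_a\ln E(P,Y_a)\;,\\
S_\sv=\pi i\,\sv\cdot\B\sv+2\pi i\,\sv\cdot\Omega+\sum_{a<b}c_ac_b\ln E(Y_a,Y_b)\;.
\end{gathered}
\end{equation}
The next formula is the one underlying the Seiberg-Witten factor of \cite{GM}. We include a proof valid for all coverings.

\begin{lemma}\label{lemvar}
$\displaystyle \p_mS_\sv=\frac12\sum_{\la(Y_a)=\la_m}\res_{Y_a}\frac{(d\varphi_\sv)^2}{d\la}\;.$
\end{lemma}
\begin{proof}
The differential $v=d\varphi_\sv$ has $a$-periods $2\pi is_\alpha$ and $b$-periods $\beta_\alpha=2\pi i(\B\sv+\Omega)_\alpha$. Near $Y_a$ we have $\varphi_\sv=c_a\ln x_a+\varphi_a+O(x_a)$, where $x_a=\la-\la(Y_a)$ at the additional points. From (\ref{phiS}),
$$\sum_ac_a\varphi_a+\sv\cdot\beta=2S_\sv+{\rm const}\;.$$
Let $\psi=\p_m\varphi_\sv$, with $\la(P)$ fixed. This function is meromorphic in the polygon. Its increments are $0$ along $a_\alpha$ and $\p_m\beta_\alpha$ along $b_\alpha$. Near $Y_a$ it equals $\p_m\varphi_a+O(x_a)$, with the additional term $-v/d\la$ if $Y_a$ lies over $\la_m$, and elsewhere it is holomorphic. Integrating $\psi v$ along the boundary of the polygon gives
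$$\sum_ac_a\p_m\varphi_a-\sum_{\la(Y_a)=\la_m}\res_{Y_a}\frac{v^2}{d\la}=-\sv\cdot\p_m\beta\;,$$
which is the assertion.
\end{proof}

\section{Solution of all problems with quasi-permutation monodromy}\label{secqp}

Let $\M$ be any quasi-permutation representation, with any local data satisfying (\ref{fuchs}). Take the envelope $\E^+=\E_\kappa$ and the functionals (\ref{ell}). This envelope is of the form considered in Section \ref{secRS}, with $\nu_a$ determined by
$$-\kappa\bk_a\leq\re\nu_a<1-\kappa\bk_a\;.$$
Then $\re c_a<-(\bk_a-1)/2$. For connected $X$ the Riemann-Hurwitz formula gives $n>g-1+N$, so $Z\not\equiv0$.

If $X$ has several components $X_r$, form the functions $Z_r$ on each of them and extend them by zero. Let $Z$ be their exterior product, normalized so that $f_1\wedge\dots\wedge f_n=\det(f_b(P_i))$. For $Q\in X_r$ let $Z(\,\cdot\,|Q)$ be the exterior product of $Z_r(\,\cdot\,|Q)$ and the other $Z_s$, with the sign for which its residue at $P=Q$ is $Z$. The matrices $C_m$ need not respect the decomposition of $X$.

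Write $\ell=\ell_1\otimes\dots\otimes\ell_n$, where $\ell_i$ acts in the variable $P_i$. Explicitly, the functional (\ref{ell}) is
$$\ell_{m,i,d}(F)=\res_{z=0}\,z^{d-1-t_m^{(i)}}\sum_{j=1}^NF(\la^{(j)})\,(C_m^{-1})_{ji}\;.$$
Thus
\begin{equation}\label{Delta}
\Delta=\ell\big[Z(P_1,\dots,P_n)\big]
\end{equation}
is an $n$-fold residue. For connected $X$ it is a finite linear combination of derivatives of $\Theta$ at the points $\Omega+U(Q_{a_1})+\dots+U(Q_{a_n})$.

\begin{theorem}\label{thqp}
The RH problem with quasi-permutation monodromy and arbitrary local data is solvable if and only if $\Delta\neq0$. In that case
\begin{equation}\label{main}
\Psi_{kj}(\la)=\frac{\la-\la_0}{\Delta}\;\ell\big[Z(\la^{(j)},P_1,\dots,P_n\,|\,\la_0^{(k)})\big]\;,
\end{equation}
and $\Psi$ solves a Fuchsian system. For every $\M$, all positions of the points $\la_m$ and all matrices $C_m$ diagonalizing the $\M_m$, one has $\Delta\neq0$ for some exponents satisfying (\ref{fuchs}) and (\ref{bound}).
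\end{theorem}
\begin{proof}
By Lemma \ref{lemZ}, $Z$ is a non-zero element of $\Lambda^nV(\E^+)$, and $\dim V(\E^+)=n$ by Lemma \ref{lemvan}. Hence $Z=f_1\wedge\dots\wedge f_n$ for some basis of $V(\E^+)$, and (\ref{Delta}) equals $\det(\ell_a(f_b))$.

Let $Q=\la_0^{(k)}$, and let $W\supset V(\E^+)$ be the space obtained by allowing a simple pole at $Q$. Then $\dim W\leq n+1$, and $Z(\,\cdot\,|Q)$ is a non-zero element of $\Lambda^{n+1}W$. Therefore
$$Z(\,\cdot\,|Q)=u_k\wedge f_1\wedge\dots\wedge f_n$$
with $u_k\in W$. Comparing residues shows that $u_k$ has residue $1$ at $Q$, i.e.\ residue $e_k$ as a row. Applying $\ell$ gives the determinant in (\ref{border}). So the criterion and (\ref{main}) follow from Lemma \ref{lemdet}. The system is Fuchsian because $L_m=0$, and the last assertion is Theorem \ref{thbound}.
\end{proof}

\begin{remark}\label{remsmall}\rm
Here and in Theorem \ref{thtau} one may use any numbers $\nu_a$ for which $\E^+\supset\E$ and $Z\not\equiv0$. Indeed, (\ref{ZQ}) then provides a section of $\E^+$ with a single simple pole at a generic point $Q$. By the residue theorem all elements of $V(\E^{+*})$ vanish at $Q$, so $\E^+$ is an envelope. The case $n=0$, $\E=\E^+$, $\Theta(\Omega)\neq0$ of (\ref{main}) is Korotkin's formula \cite{Kor}; his constants $r$ are $c_a/\bk_a$.
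\end{remark}

\section{Solution of problems with virtually solvable monodromy}\label{secgen}

\subsection{Irreducible representations}

Let $\M$ be irreducible and virtually solvable, with local data $(T_m,0,C_m)$. By Lemma \ref{lembr}, $\M''=S^{-1}(\M\oplus\M')S$ for a constant matrix $S$ and quasi-permutation representations $\M'$, $\M''$. By Theorem \ref{thqp} we can choose local data $(T'_m,0,C'_m)$ for $\M'$ whose residue (\ref{Delta}) is a non-zero number $\Delta'$. Give $\M''$ the local data $(T_m\oplus T'_m,\,0,\,(C_m\oplus C'_m)S)$. Let $\Delta''$ and $\Psi''$ be the corresponding expressions (\ref{Delta}) and (\ref{main}).

\begin{theorem}\label{thirr}
The RH problem for $\M$ is solvable if and only if $\Delta''\neq0$. Its solution is then the upper left $N\times N$ block of $S\Psi''S^{-1}$.
\end{theorem}
\begin{proof}
We have $\E''\cong\E\oplus\E'$ and $V(\E')=0$. So $V(\E)=0$ if and only if $V(\E'')=0$. In that case $S^{-1}(\Psi\oplus\Psi')S$ solves the problem for $\M''$ and equals $\Psi''$ by uniqueness.
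\end{proof}

Lemma \ref{lembr}, and hence Theorem \ref{thirr}, extends to direct sums of irreducible representations. In particular it covers all finite monodromy groups.

\subsection{General representations}

Any virtually solvable $\M$ is conjugate to a block upper triangular representation with irreducible diagonal blocks $\M^{(1)},\dots,\M^{(h)}$, and we assume it has this form. The semisimple part of $\M_m$ is a polynomial in $\M_m$, so it can be diagonalized by a block upper triangular matrix $\hat C_m$. The corresponding $\hat L_m$ is block upper triangular. Its diagonal blocks vanish by Lemma \ref{lembr}.

By Theorem \ref{thbound} choose exponents $\hat T_m$ satisfying (\ref{bound}) such that the problem for each $\M^{(r)}$, with the diagonal blocks of $\hat C_m$ as connection matrices, is solvable. Let $\Psi_d$ be the block diagonal matrix of these solutions, given by Theorem \ref{thirr}. Put $\hat\Phi_m=z^{\hat T_m}z^{\hat L_m}\hat C_m$, and let $\hat\Phi_{m,d}$ be its block diagonal part.

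Let $\mathcal C$ consist of small anticlockwise circles around the $\la_m$ and of the parts of the cuts outside them, directed towards the $\la_m$. The subscripts $+$ and $-$ denote boundary values from the left and right. Define
$$\Pi=\begin{cases}\Psi_d&\mbox{outside the circles},\\ \Psi_d\hat\Phi_{m,d}^{-1}\hat\Phi_m&\mbox{inside the $m$th circle},\end{cases}\qquad
J=\begin{cases}\Pi_-\M_m\Pi_+^{-1}&\mbox{on the $m$th cut},\\ \Pi_-\Pi_+^{-1}&\mbox{on the circles}.\end{cases}$$
The matrix $J$ is block upper triangular with identity diagonal blocks. Define a matrix $Y$ of the same shape by the finite recursion
\begin{equation}\label{Y}
Y_{rs}(\la)=\frac1{2\pi i}\int_{\mathcal C}\sum_{r\leq l<s}(Y_{rl})_-(\mu)\,J_{ls}(\mu)\Big(\frac1{\mu-\la}-\frac1{\mu-\la_0}\Big)d\mu\;,\qquad 1\leq r<s\leq h\;.
\end{equation}
Put $\hat\Psi=Y\Pi$ and $\hat G_m=\hat\Psi\hat\Phi_m^{-1}$. With $[\,\cdot\,]_m$ denoting the principal part at $\la_m$, define the rows
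\begin{equation}\label{basis}
f_{m,i,d}=\big[z^{-d}e_i\hat G_m^{-1}\big]_m\,\hat\Psi\;,\quad1\leq d\leq\lfloor\re\hat t_m^{(i)}+\kappa\rfloor\;,\qquad\quad u_k=\frac{e_k\hat\Psi}{\la-\la_0}\;.
\end{equation}

\begin{theorem}\label{thgen}
Let $\M$ be virtually solvable and let the points $\la_m$ be arbitrary. The matrix $\hat\Psi$ solves the RH problem with local data $(\hat T_m,\hat L_m,\hat C_m)$. The problem with any other local data is solvable if and only if the determinant $\Delta$ of the functionals (\ref{ell}) on the rows $f_{m,i,d}$ is non-zero. Its solution is then given by (\ref{border}) and (\ref{basis}).
\end{theorem}
\begin{proof}
Let $\hat\E$ be the bundle of the data $(\hat T_m,\hat L_m,\hat C_m)$. The rows whose first $r$ blocks vanish form a subbundle, and the successive quotients are the trivial bundles of the $\M^{(r)}$. So these subbundles are trivial, as is $\hat\E$, and the problem has a solution $\Psi^0$. The $k$th row of $\Psi^0$ is the unique global section with value $e_k$ at $\la_0$. Hence $\Psi^0$ is block upper triangular with diagonal part $\Psi_d$.

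The matrix $Y^0=\Psi^0\Pi^{-1}$ is holomorphic off $\mathcal C$, including the points $\la_m$, and extends continuously to the boundary of each component. It has identity diagonal blocks, $Y^0(\la_0)=I$, and $Y^0_+-Y^0_-=Y^0_-(J-I)$. Cauchy's formula shows that its blocks satisfy (\ref{Y}). Thus $Y^0=Y$ and $\Psi^0=\hat\Psi$.

The row $f_{m,i,d}$ vanishes at $\infty$ and is a section of $\hat\E$ away from $\la_m$. At $\la_m$ the principal part of $f_{m,i,d}\hat\Phi_m^{-1}$ is $z^{-d}e_i$. These rows therefore form the basis of $V(\E_\kappa)$ dual to the functionals (\ref{ell}) of $\hat\E$. Lemma \ref{lemdet} completes the proof.
\end{proof}

\section{Isomonodromic tau-function}\label{sectau}

\subsection{Change of local data}

For changes of the exponents alone, the following lemma is the theorem of \cite{JM,BC} on Schlesinger transformations. We need to change the matrices $C_m$ as well, so we give a proof.

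\begin{lemma}\label{lemcomp}
Let two sets of local data for $\M$ have a common envelope $\E^+$, and let both RH problems be solvable. If $\Delta$ and $\tilde\Delta$ are computed in the same basis of $V(\E^+)$, then $\tilde H_m-H_m=\p_m\ln(\tilde\Delta/\Delta)$.
\end{lemma}
\begin{proof}
Let $f_b$ and $\tilde f_b$ be the bases dual to the $\ell_a$ and the $\tilde\ell_a$. Write $f_b=\sum_a\tilde f_aA_{ab}$, so that $\tilde\Delta/\Delta=\det A$. Put $K(\la,\mu)=\Psi(\mu)^{-1}\Psi(\la)/(\la-\mu)$. Then
\begin{equation}\label{Kdiag}
K\Big(\la+\frac\epsilon2,\la-\frac\epsilon2\Big)=\frac I\epsilon+\Psi^{-1}\Psi'+\frac\epsilon2(\Psi^{-1}\Psi')^2+O(\epsilon^2)\;.
\end{equation}
As functions of $\la$, the rows of $\tilde K-K$ lie in $V(\E^+)$. So $\tilde K-K=\sum_bg_b(\mu)f_b(\la)$ with some columns $g_b$, and the products $f_bg_b$ are single-valued. Comparing the traces of the coefficients of $\epsilon$ gives
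\begin{equation}\label{dH}
\tilde H_m-H_m=\frac12\res_{\la_m}\sum_b(f_b'g_b-f_bg_b')=\sum_b\res_{\la_m}f_b'g_b\;.
\end{equation}

For a meromorphic section $s$ of $\E$ near $\la_m$ put
$$\mathcal Ps=\res_{\mu=\la_m}s(\mu)K(\la,\mu)=[s\Psi^{-1}]_m\Psi\;.$$
This is the unique global section of $\E$, vanishing at $\infty$ and holomorphic away from $\la_m$, which has the same principal part as $s$ at $\la_m$. Define $\tilde{\mathcal P}$ similarly. Then $(\tilde{\mathcal P}-\mathcal P)s=\sum_b(\res_{\la_m}sg_b)f_b$. So (\ref{dH}) is the trace of the operator $f\mapsto(\tilde{\mathcal P}-\mathcal P)f'$ on $V(\E^+)$.

The principal parts of $f_b\Phi_l^{-1}$, written in the variables $\la-\la_l$, do not change under the deformation. Hence $\p_mf_b$ is a holomorphic section of $\E$ away from $\la_m$, and $\p_mf_b+f_b'$ is one near $\la_m$. Thus $\p_mf_b=-\mathcal Pf_b'$, and likewise $\p_m\tilde f_a=-\tilde{\mathcal P}\tilde f_a'$. Differentiating $f_b=\sum\tilde f_aA_{ab}$ now gives
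$$(\tilde{\mathcal P}-\mathcal P)f_b'=\sum_a\tilde f_a\,\p_mA_{ab}\;.$$
The trace is therefore $\tr(A^{-1}\p_mA)=\p_m\ln\det A$.
\end{proof}

\subsection{Formulas for the tau-function}

The Bergman tau-function of the covering $X$ is defined by
\begin{equation}\label{tauB}
\p_m\ln\tau_B=-\sum_{\la(Q_a)=\la_m}\res_{Q_a}\frac{B_{\rm reg}}{d\la}\;;
\end{equation}
for disconnected $X$ it is the product over the components. These equations are compatible \cite{Kor}, and $\tau_B$ is holomorphic and non-zero while the $\la_m$ are distinct. Its expression in theta-functions and prime-forms is given in \cite{KokKor,Kor18}.

\begin{theorem}\label{thtau}
For quasi-permutation monodromy and arbitrary local data, the tau-function of the solution (\ref{main}) is
\begin{equation}\label{tauqp}
\tau=\tau_B^{-1/2}\,\Delta\;,
\end{equation}
with $\Delta$ given by (\ref{Delta}).
\end{theorem}
\begin{proof}
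Choose points $R_1,\dots,R_n$ over distinct finite points of $D\setminus\{\la_0\}$ with $Z(R)=Z(R_1,\dots,R_n)\neq0$. Adjoin their projections to the singular points, with trivial monodromy and zero exponents; this changes neither $\Psi$ nor $H_m$. Let $\tilde\E$ be the sheaf of sections of $\E^+$ vanishing at all $R_i$. It is defined by local data satisfying (\ref{fuchs}), with one exponent equal to $1$ at each new point. Its functionals are the evaluations at the $R_i$, so $\tilde\Delta=Z(R)$. By Lemma \ref{lemcomp} it suffices to prove
\begin{equation}\label{tildeH}
\tilde H_m=\p_m\ln\big(\tau_B^{-1/2}Z(R)\big)\;.
\end{equation}
Both sides are additive over the components of $X$, so let $X$ be connected.

Use (\ref{phiS}) for the points $Q_a$ with weights $c_a$ and the points $R_i$ with weights $1$. By (\ref{theta}), $Z(R)$ is a constant multiple of $\sum_\sv e^{2\pi i\sv\cdot\qb+S_\sv}$, where $\sv\in\pb+\Z^g$. Let $\langle\,\cdot\,\rangle$ denote the average over $\sv$ with these terms as weights. Formula (\ref{border}), with $\la_0$ replaced by $\mu$, gives
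$$\tilde K_{jj}(\la,\mu)=\frac{Z(\la^{(j)},R\,|\,\mu^{(j)})}{Z(R)}=\frac{\big\langle\exp\{\varphi_\sv(\la^{(j)})-\varphi_\sv(\mu^{(j)})\}\big\rangle}{E(\la^{(j)},\mu^{(j)})}\;.$$
Expanding by (\ref{Ediag}) and comparing with (\ref{Kdiag}), we obtain
$$\tilde H_m=\frac12\sum_{\la(Q_a)=\la_m}\res_{Q_a}\frac{B_{\rm reg}+\langle(d\varphi_\sv)^2\rangle}{d\la}\;.$$
By (\ref{tauB}) and Lemma \ref{lemvar} this equals $-\frac12\p_m\ln\tau_B+\langle\p_mS_\sv\rangle$, which is (\ref{tildeH}).
\end{proof}

For $n=0$ we get $\tau=\tau_B^{-1/2}\sigma_0\Theta(\Omega)$, the formula of \cite{GM,Kor18}.

\begin{theorem}\label{thtaugen}
For irreducible virtually solvable monodromy, in the notation of Theorem \ref{thirr},
\begin{equation}\label{tauirr}
\tau=\Big(\frac{\tau_B'}{\tau_B''}\Big)^{1/2}\frac{\Delta''}{\Delta'}\;,
\end{equation}
where $\tau_B'$ and $\tau_B''$ belong to the coverings of $\M'$ and $\M''$. In the general situation of Theorem \ref{thgen},
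$$\tau=\Delta\prod_{r=1}^h\tau^{(r)}\;,$$
where $\tau^{(r)}$ is the function (\ref{tauirr}) for the $r$th block of $\Psi_d$.
\end{theorem}
\begin{proof}
For a block triangular solution, the functions $H_m$ are the sums of those of the diagonal blocks. This gives $\tau''=\tau\tau'$, and (\ref{tauirr}) follows from (\ref{tauqp}). It also shows that the tau-function of $\hat\Psi$ is $\prod\tau^{(r)}$. In the basis (\ref{basis}) one has $\hat\Delta=1$, and Lemma \ref{lemcomp} gives the second formula.
\end{proof}

These formulas hold on the open set where the auxiliary problems are solvable. By Theorem \ref{thbound}, finitely many choices of the auxiliary exponents cover all positions of the singular points.

\subsection{Two special cases}

{\it A solution on the theta-divisor.} Take Korotkin's data with all $c_a=0$ on a connected covering. At one simple ramification point $Q$, with parameter $x$, replace the exponents $\pm\frac14$ by $\pm\frac34$. By Remark \ref{remsmall} we may take $c_Q=-1$ and $n=1$. Then $Z(P)=\Theta(U(P)-U(Q))/E(P,Q)$, and $\ell$ is the coefficient of $x^{-1/2}$. Hence the problem is solvable whenever
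$$\tau=\tau_B^{-1/2}\sum_{\alpha=1}^g\p_\alpha\Thpq(0)\,\frac{w_\alpha}{dx}(Q)$$
is non-zero, and this is its tau-function. At a smooth point of the theta-divisor, the differential $\sum\p_\alpha\Theta(0)w_\alpha$ has $2g-2$ zeros. If the covering is simple, it has $2g-2+2N$ ramification points, and at least $2N$ of them give a solution.

\medskip
{\it Icosahedral monodromy.} Let $\rho$ be the standard two-dimensional representation of the binary icosahedral group. Let $\chi$ be a character of a cyclic subgroup of order $10$ occurring in $\rho$, and let $\psi$ be a character of order $4$ of a dicyclic subgroup of order $12$. Frobenius reciprocity gives $\Ind\chi=\rho\oplus{\rm Sym}^3\rho\oplus{\rm Sym}^5\rho$ and $\Ind\psi={\rm Sym}^3\rho\oplus{\rm Sym}^5\rho$. So every $2\times2$ problem with this monodromy group is solved by theta-functions of a $12$-sheeted covering. Its tau-function is the ratio (\ref{tauirr}) for coverings of degrees $12$ and $10$.

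\section{Sharpness of the results}\label{secex}

\begin{proposition}
The constant $1$ in (\ref{bound}) cannot be replaced by a smaller one, even for irreducible quasi-permutation representations.
\end{proposition}
\begin{proof}
Take such a representation with $M$ singular points and an integer $K\geq3$. Adjoin $MK$ points with monodromy $e^{2\pi i/K}I$. If all exponents satisfied $|\re t|<1-1/K$, the new ones would equal $1/K$ and have sum $MN$. The real parts of the old ones have sum greater than $-MN$, contradicting (\ref{fuchs}).
\end{proof}

One might hope to leave the theta-divisor by changing the logarithms $\nu_a$ in Korotkin's formula. This is not always possible. The obstruction is of the kind met in the study of non-special divisors supported on branch points \cite{GT,Ze}.

\begin{proposition}
There is an irreducible unitary $17\times17$ quasi-permutation representation with three singular points for which the formula of \cite{Kor} is undefined for every choice of its parameters giving this monodromy.
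\end{proposition}
\begin{proof}
Let $X$ be the curve $y^{17}=(\la-\la_1)^2(\la-\la_2)^{-3}(\la-\la_3)$, of genus $8$, with ramification points $Q_1,Q_2,Q_3$. The divisors of $y$ and of $(\la-\la_2)/(\la-\la_1)$ give
$$Q_3-Q_1\sim3(Q_2-Q_1)\;,\qquad17(Q_2-Q_1)\sim0\;.$$
So any divisor of degree $6$ supported on the $Q_a$ is equivalent to $6Q_1+j(Q_2-Q_1)$ with $0\leq j\leq16$. Write $j=v+3w$ with $0\leq v\leq2$. Then $v+w\leq6$, and the divisor is equivalent to the effective divisor $(6-v-w)Q_1+vQ_2+wQ_3$.

Take an unramified point $R$, and the unitary character $\chi$ of $\pi_1(X)$ whose line bundle is $\mathcal O(R-Q_1)$. Its $17$ conjugates under the deck group are distinct, because distinct points of $X$ are not linearly equivalent. So the induced representation $\M$ is irreducible.

Whenever the formula of \cite{Kor} is defined, it trivializes a bundle $\E^+$ of Section \ref{secRS} with $n=0$. Here this means $\nu_a\in\Z$ and $\sum\nu_a=-24$. The fibre over $\infty$ is equivalent to $17Q_1$, so
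$$V(\E^+)\cong H^0\Big(X,\mathcal O\big(R-18Q_1-\sum\nu_aQ_a\big)\Big)\;.$$
The divisor is $R$ plus a divisor of degree $6$ supported on the $Q_a$. Hence $V(\E^+)\neq0$, and $\E^+$ is not trivial.
\end{proof}

Finally, if the $\M_m$ are not diagonalizable, the solution in Theorem \ref{thbound} cannot always be made Fuchsian. The argument is the one used in Bolibruch's counterexamples \cite{AB}; we include it for completeness.

\begin{proposition}
There is an upper triangular $8\times8$ representation with four singular points which is not the monodromy of any Fuchsian system with these singular points.
\end{proposition}
\begin{proof}
The eight characters with values $\pm1$ on the four generators fall into four pairs $\{\chi,-\chi\}$. Take these pairs as the $2\times2$ diagonal blocks of block upper triangular matrices $\M_1,\dots,\M_4$ with product $I$. For each entry of the blocks just above the diagonal, the product relation is one linear equation, with coefficients $\pm1$, on four unknowns. So all these entries can be taken non-zero.

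Suppose that Fuchsian local data give a trivial bundle $\E$. Filter $\E$ by the vanishing of the first blocks, with quotients $\E_1,\dots,\E_4$; the last one is a subbundle. Since $z^{T_m}L_mz^{-T_m}$ is holomorphic, right multiplication by $\M_m$ preserves the sections of $\E$ near $\la_m$. Each diagonal block of $\M_m$ has eigenvalues $1$ and $-1$. Hence $\E_r$ is the direct sum of two line bundles, one for each character, with exponents $t_{m,+}^{(r)}\in\Z$ and $t_{m,-}^{(r)}\in\frac12+\Z$.

The matrix $\M_m^2-I$ maps each eigenline of the $r$th block onto the eigenline of the next block with the same eigenvalue. So $t_{m,\pm}^{(r)}\geq t_{m,\pm}^{(r+1)}$ and
$$\deg\E_1\leq\dots\leq\deg\E_4\leq0\;.$$
The degrees add up to $0$. Thus they all vanish, and $t_{m,\pm}=t_{m,\pm}^{(r)}$ does not depend on $r$. Subbundles of degree $0$ of a trivial bundle, and their quotients, are trivial. So all eight line bundles have degree $0$.

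Put $\delta_m=t_{m,-}-t_{m,+}$. Comparing the trivial character with those taking the value $-1$ twice, we get $\delta_m+\delta_l=0$ for all $m\neq l$. Hence $\delta_m=0$, contradicting $\delta_m\in\frac12+\Z$.
\end{proof}

\end{document}
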